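\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\DD}{\mathcal D}
\newcommand{\mg}{\mathfrak m}
\newcommand{\ot}{\otimes}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\ldb}{\langle\!\langle}
\newcommand{\rdb}{\rangle\!\rangle}
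\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\title[NC-smooth thickenings and Hilbert's tenth problem]{The existence of NC-smooth thickenings of projective varieties is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapranov's NC-smooth thickenings are formal noncommutative neighborhoods of smooth varieties. We prove that no algorithm decides whether a smooth projective variety defined over a number field has such a thickening. The same holds for the NC-smooth algebroid thickenings of Dyer and Polishchuk. More precisely, to every system of Diophantine equations with parameters we attach a smooth projective family, whose fiber has a thickening of either kind exactly when the system has no solution.
\end{abstract}

\maketitle

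\section*{Introduction}

This paper is about the existence problem in Kapranov's theory of NC-schemes \cite{Kap}. An {\it NC-smooth thickening} of a smooth complex variety $X$ is a sheaf of algebras with abelianization $\OO_X$, which is complete for the commutator filtration and is formally smooth with respect to nearly commutative algebras. Its completion at a point is an algebra of noncommutative power series.

Kapranov constructed thickenings of affine varieties and of flag varieties. He also showed that existence in general is governed by an infinite sequence of obstructions, each depending on the choices made before it (see also \cite{Orem}). Polishchuk and Tu \cite{PT} added varieties with a torsion-free connection and compact ball quotients; the case of Jacobians is studied further in \cite{Pol}. Dyer and Polishchuk \cite{DP} introduced {\it NC-smooth algebroid thickenings}, in which the local pieces are glued only up to inner automorphisms. They constructed these on moduli spaces of bundles on curves and of quiver representations. They observed that no variety without a thickening was known, and asked which varieties have an algebroid thickening.

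We show that neither existence problem has an effective solution, even for projective varieties.

\medskip
\noindent
{\bf Theorem A} [see Sec.\ \ref{proof-sec}]. {\it Let $f_1,\dots,f_s\in\Z[t_1,\dots,t_m,k_1,\dots,k_r]$. There is a smooth projective family $(X_t)$ of connected varieties over $\A^m$, defined over a number field, such that for every $t\in\C^m$ the following are equivalent:
\begin{enumerate}
\item[(a)] $X_t$ has an NC-smooth thickening;
\item[(b)] $X_t$ has an NC-smooth algebroid thickening;
\item[(c)] the system $f_1(t,k)=\dots=f_s(t,k)=0$ has no solution $k\in\N^r$.
\end{enumerate}
Moreover, if the system has no solution with $k_1+\dots+k_r\le d$, then $X_t$ has a $d$-smooth thickening.}

\medskip
For example, $f=(k_1+1)t-k_2+k_3$ gives a family in which $X_t$ has a thickening if and only if $t\notin\Q$. The negative solution of Hilbert's tenth problem gives much more.

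\medskip
\noindent
{\bf Corollary B}. {\it {\rm (i)} For every recursively enumerable set $W\subset\N$ there is a smooth projective family over $\A^1$, defined over a number field, in which $X_t$ has an NC-smooth thickening, or an NC-smooth algebroid thickening, exactly when $t\notin W$.

\noindent
{\rm (ii)} No algorithm decides, from equations over $\overline\Q$ of a smooth projective variety, whether it has an NC-smooth thickening. The same holds for algebroid thickenings. Both problems remain undecidable for the integral fibers of one fixed family.

\noindent
{\rm (iii)} There is a smooth projective family which contains, for every $d$, a fiber with a $d$-smooth thickening but without an NC-smooth algebroid thickening.}

\medskip
Thus no finite part of Kapranov's sequence of obstructions suffices, even within one deformation class.

The geometric part of the proof converts noncommutative equations into varieties. For a finite-dimensional vector space $V$, let $\La_V$ be the completed tensor algebra of $V^*$, with maximal ideal $\mg$.

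\begin{defi*}
Let $P$ be a vector bundle on a smooth variety $Y$, with an action of a ring $R$. A subspace $V\subset T_yY$ defines a subscheme $\Spec(\La_V/\mg^2)\subset Y$; let $P_V$ be the restriction of $P$ to it. We call $V$ {\it NC-unobstructed} if $P_V$ lifts to an $(R,\La_V)$-bimodule which is free of finite rank over $\La_V$.
\end{defi*}

\noindent
{\bf Theorem C} [see Thm.\ \ref{reduction-thm}]. {\it Let $R$ be a finitely presented ring, and let $P\ne0$ be a vector bundle with an $R$-action on a smooth projective variety $Y$. One can construct a smooth projective variety $X(P)$ with the following properties. If $P$ extends, with its $R$-action, to an NC-smooth thickening of $Y$, then $X(P)$ has an NC-smooth thickening. If $X(P)$ has an NC-smooth algebroid thickening, then every tangent space of $Y$ is a sum of two NC-unobstructed subspaces.}

\medskip
The two subspaces come from the algebroid and from its opposite. Theorem C assumes a global solution of the relations of $R$ but returns only a local one. So we need a system of equations for which the two are equivalent. We build it on a product of curves, out of global noncommutative functions whose leading terms at one point are forced to be commutators of coordinates.

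Several ideas are borrowed. The passage from Diophantine equations to linear equations with Euler operators is due to Denef and Lipshitz \cite{DL}. Equations in free (uncompleted) associative algebras were shown to be undecidable in \cite{KM}. Encoding equations by points and lines goes back to von Staudt; see \cite{KPY} for the noncommutative case and \cite{Vakil} for its use in moduli problems. Rigid free quotients of powers of the Fermat cubic are studied in \cite{BG}, \cite{DG}. The NC-Atiyah class is from \cite{Kap}, and twisting by flat bundles is from \cite{PT}. An earlier undecidability result for smooth projective varieties is in \cite{Poonen}. Our varieties have large dimension, and we make no attempt to minimize it.

The paper is organized as follows. In Section \ref{alg-sec} we show that an algebroid thickening produces deformations over a free algebra (see Proposition \ref{def-prop}). In Section \ref{red-sec} we prove Theorem C. In Section \ref{dio-sec} we construct the equations and deduce Theorem A and Corollary B.

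\medskip
\noindent
{\it Conventions}. Varieties are connected and defined over $\C$, and sheaves are in the Zariski topology. The set $\N$ contains $0$. A vector bundle on a thickening is a locally free right module of finite rank. We write $\PP(\EE)$ for the bundle of lines in $\EE$.

\section{Algebroid thickenings and deformations over free algebras}\label{alg-sec}

\subsection{Generalities on thickenings}\label{gen-sec}

We use the conventions of \cite[Sec.\ 1.1]{DP}. In a ring, $\II_k$ is the ideal spanned by products involving iterated commutators of lengths $i_1,\dots,i_n\ge2$ with $\sum i_j\ge k$. A ring is NC-nilpotent if $\II_k=0$ for some $k$. An NC-smooth algebra is complete for this filtration, and its homomorphisms to NC-nilpotent algebras lift along central extensions. The $d$-smooth algebras are defined in the same way among algebras with $\II_{d+2}=0$. An NC-smooth algebroid thickening is a locally nonempty stack of $\C$-linear categories, in which any two objects are locally isomorphic and the endomorphism sheaves of objects are NC-smooth thickenings. Every NC-smooth thickening defines one.

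Let $\UU_k\subset(\Om^1_X)^{\ot k}$ be the degree $k$ part of the subalgebra generated by the iterated commutators of length $\ge2$ of $1$-forms. Thus $\UU_0=\OO_X$ and $\UU_1=0$. We use the following facts.
\begin{itemize}
\item For an NC-smooth thickening $\OO^{NC}$ one has $\II_k/\II_{k+1}\simeq\UU_k$, with $[\wt f,\wt g]$ corresponding to $[df,dg]$, and similarly for longer commutators \cite[Cor.\ 2.3.15]{PT}. A smooth curve is its own thickening.
\item A smooth variety with a torsion-free connection has an NC-smooth thickening \cite[Sec.\ 1.2]{PT}.
\item NC-smooth thickenings of $X$ and $X'$ have a product, which is an NC-smooth thickening of $X\times X'$. Locally it is the completed free product \cite[Prop.\ 1.4.7]{Kap}.
\end{itemize}

\begin{lem}\label{proj-lem}
If a vector bundle $\EE$ on $X$ extends to a vector bundle $\wt\EE$ on an NC-smooth (resp., $d$-smooth) thickening $X^{NC}$, then $\PP(\EE)$ has an NC-smooth (resp., $d$-smooth) thickening.
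\end{lem}

\begin{proof}
Send an NC-nilpotent algebra $\La$ (resp., one with $\II_{d+2}=0$) to the set of pairs consisting of a morphism $f:\Spec\La\to X^{NC}$ and a rank one direct summand of $f^*\wt\EE$. This functor is a Zariski sheaf. Trivialize $\wt\EE$ over an open set $U$, and require one coordinate of the summand to be invertible. The resulting open subfunctor is represented by the product of $U^{NC}$ with a thickened affine space. These charts glue to the required thickening.
\end{proof}

\subsection{NC jets and twisting by flat bundles}\label{jet-sec}

We recall a construction from \cite[Sec.\ 2.3]{PT}. Let $\OO^{NC}$ be an NC-smooth thickening of $X$. Let $\TT$ be the completion of $\OO^{NC}\ot_\C\OO_X$ along the kernel of its map to $\OO_X$, and let $\JJ\subset\TT$ be the completed kernel. Then $\OO_X$ is central in $\TT$, and $\JJ/\JJ^2=\Om^1_X$.

If $x_i$ are \'etale coordinates with lifts $\wt x_i$, formal smoothness gives
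$$\TT=\OO_X\ldb\xi_1,\dots,\xi_n\rdb,\qquad \xi_i=\wt x_i\ot1-1\ot x_i.$$
The operator $D=1\ot d$ is a flat connection on $\TT$ by derivations. In these coordinates $D=d-\delta$, where $\delta=\sum dx_i\,\partial/\partial\xi_i$.

\begin{lem}\label{jet-lem}
One has $\OO^{NC}=\ker D$ and $\II_k=\ker D\cap\JJ^k$. The functor $\wt M\mapsto\wt M\ot_{\OO^{NC}}\TT$ is an equivalence from vector bundles over $\OO^{NC}$ to locally free right $\TT$-modules of finite rank with a flat connection compatible with $D$. The same holds for the quotients of $\OO^{NC}$ and $\TT$ by the closed ideals $\II_{d+2}$.
\end{lem}

\begin{proof}
By the PBW theorem, the free algebra on the $\xi_i$ is the tensor product of the span of the ordered monomials and of $\bigoplus\UU_k$. Its ideal $\II_{d+2}$ consists of the terms with $k\ge d+2$. The operator $\delta$ kills $\UU_k$ and acts on ordered monomials as the de Rham differential. So the complex defined by $\delta$ has cohomology only in degree $0$, equal to $\bigoplus\UU_k$, or to $\bigoplus_{k<d+2}\UU_k$ in the truncated case. Hence $\OO^{NC}\to\ker D$ is an isomorphism on graded pieces, which proves the first assertion.

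Now let $(\mathcal M,\nabla)$ be a module with a flat connection. In a local basis, $\nabla+\delta$ preserves the $\JJ$-adic filtration. If $\nabla m\in\Om^1\ot\mathcal M\JJ^l$, then its leading term is $\delta$-closed, because $\nabla^2=0$. So we can add to $m$ an element of $\mathcal M\JJ^{l+1}$ to raise the order of $\nabla m$. In the limit we get a horizontal local basis. Therefore $\ker\nabla$ is the inverse functor.
\end{proof}

Let $F$ be a bundle with a flat connection on $X$, and let $\wt M$ be a bundle over $\OO^{NC}$ extending $M$. We denote by $F\ot\wt M$ the bundle corresponding to $F\ot_{\OO_X}(\wt M\ot\TT)$ with the tensor product connection. It extends $F\ot M$. This operation is functorial in $\wt M$, and is compatible with pull-backs and with tensor products of flat bundles.

\subsection{The NC-Atiyah class of an algebroid}\label{atiyah-sec}

\begin{lem}\label{cocycle-lem}
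An NC-smooth algebroid thickening of $X$ gives an affine covering $(U_i)$, NC-smooth thickenings $\OO_i$ of $U_i$, isomorphisms of thickenings $\phi_{ij}:\OO_j\to\OO_i$ over $U_{ij}$, and sections $u_{ijk}\in1+\II_2\OO_i$ over $U_{ijk}$, such that
$$\phi_{ij}\phi_{jk}=\Ad(u_{ijk})\phi_{ik},\qquad u_{ijk}u_{ikl}=\phi_{ij}(u_{jkl})u_{ijl}.$$
\end{lem}

\begin{proof}
The abelianization of the algebroid defines an $\OO_X^*$-gerbe. Since $X$ is smooth, rational functions and divisors give a two-term flasque resolution of $\OO_X^*$. Thus $H^2(X,\OO^*_X)=0$, and the gerbe has a global object.

Consider objects of the algebroid equipped with an isomorphism of their abelianization with this global object. They form a gerbe with automorphism sheaves $1+\II_2$. These sheaves have complete filtrations with coherent quotients, so their torsors over affine open sets are trivial. Choose such objects over the $U_i$ and isomorphisms $f_{ij}$ between them over the $U_{ij}$. Then set $\phi_{ij}=\Ad(f_{ij})$ and $u_{ijk}=f_{ij}f_{jk}f_{ik}^{-1}$.
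\end{proof}

Fix such data, and form $\JJ_i\subset\TT_i$ from $\OO_i$. Since $u_{ijk}\in1+\JJ_i^2$, the sheaves $\JJ_i/\JJ_i^3$ glue. Dualizing, we obtain an extension
\begin{equation}\label{alpha-eq}
0\to T_X\to(\JJ/\JJ^3)^\vee\to T_X\ot T_X\to0 .
\end{equation}
Let $\alpha\in\Ext^1(T_X\ot T_X,T_X)$ be its class. For a sheaf of algebras this is Kapranov's NC-Atiyah class \cite[Sec.\ 4.5]{Kap}. The opposite algebras, with $\phi_{ij}$ and $u_{ijk}^{-1}$, are again data as in Lemma \ref{cocycle-lem}. Their class $\alpha^{op}$ is obtained from $\alpha$ by exchanging the two arguments. We have
\begin{equation}\label{sum-eq}
\alpha+\alpha^{op}=\pm\operatorname{at}(T_X),
\end{equation}
where the right-hand side is the Atiyah class. Indeed, $f\ot g\mapsto g\cdot j^1(df^{ab})$ maps $\JJ/\JJ^3$ to the bundle of $1$-jets of $\Om^1_X$. This map induces the identity on $\JJ/\JJ^2$, and induces $\omega\ot\omega'\mapsto\omega\ot\omega'+\omega'\ot\omega$ on $\JJ^2/\JJ^3$.

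\subsection{Deformations along a subvariety}

Let $X$ have an NC-smooth algebroid thickening, with data and class $\alpha$ as above. Let $S\subset X$ be a smooth projective subvariety, and set $\Theta=T_X|_S$. Suppose that $V\ot\OO_S\subset\Theta$ is a nonzero trivial subbundle. The classes $\alpha(v\ot\cdot)\in\Ext^1_S(\Theta,\Theta)$, for $v\in V$, define an extension
$$0\to\Theta\ot V^*\to\HH\to\Theta\to0 .$$
We view $\HH$ as a deformation of $\Theta$ over $\La_V/\mg^2$.

Let $\BB$ be a vector bundle on $S$ with a right action of an algebra $B$. Then $\Psi=\Hom_S(\BB,-)$ takes values in left $B$-modules.

\begin{prop}\label{def-prop}
Assume that
$$H^2(S,\OO_S)=H^1(S,\Theta)=0,\qquad \Ext^*(\BB,\OO_S)=\Ext^1(\BB,\Theta)=0.$$
Then $\Psi(\HH)$ lifts to a $(B,\La_V)$-bimodule which is free of finite rank over $\La_V$.
\end{prop}

\begin{proof}
We restrict $\TT_i$ and $\JJ_i$ to $U_i\cap S$ without changing the notation. Set $M_k=\OO_S\ot\La_V/\mg^k$ and $I_k=\mg^k/\mg^{k+1}$.

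\medskip\noindent
{\bf Step 1}. We construct, compatibly for all $k\ge2$, homomorphisms of augmented $\OO_S$-algebras $\psi_i:\TT_i\to M_k$ and sections $g_{ij}\in1+M_k\mg^2$ such that
\begin{equation}\label{psi-eq}
\psi_i\phi_{ij}=\Ad(g_{ij})\psi_j,\qquad g_{ij}g_{jk}=\psi_i(u_{ijk})g_{ik}.
\end{equation}
(The letter $k$ in a triple subscript refers to the covering.) For $M_2$ we use the surjection $\Om^1_X|_S\to\OO_S\ot V^*$ and $g_{ij}=1$.

Given a solution in $M_k$, lift $\psi_i$ and $g_{ij}$ arbitrarily to $M_{k+1}$. This is possible because $\TT_i$ is free. The differences $\psi_i\phi_{ij}-\Ad(g_{ij})\psi_j$ are sections of $\Theta\ot I_k$. They form a Cech $1$-cocycle, since the second equation holds up to central elements. As $H^1(\Theta)=0$, we can correct the $\psi_i$ so that the first equation holds.

The errors in the second equation lie in $1+\OO_S\ot I_k$. They form a $2$-cocycle, by the first equation and the cocycle condition on $u_{ijk}$. As $H^2(\OO_S)=0$, we can remove them by multiplying the $g_{ij}$ by central elements.

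\medskip\noindent
{\bf Step 2}. Over $U_i\cap S$, view $M_k$ as a left $\TT_i$-module via $\psi_i$. The left module $\JJ_i$ is free on $\xi_1,\dots,\xi_n$. Hence $\HH_{k,i}=\mathcal Hom_{\TT_i}(\JJ_i,M_k)$ is a free right $M_k$-module deforming $\Theta$. Let $\QQ_{k,i}$ be the cokernel of
$$\partial:M_k\to\HH_{k,i},\qquad(\partial m)(x)=\psi_i(x)m .$$
The maps $\gamma_{ij}(h)=g_{ij}\cdot h\circ\phi_{ij}^{-1}$ are isomorphisms $\HH_{k,j}\to\HH_{k,i}$ that preserve the image of $\partial$. Write $u$ for the section $u_{ijl}$, and $h'=\gamma_{il}(h)$. By \eqref{psi-eq},
$$(\gamma_{ij}\gamma_{jl}h)(x)=\psi_i(u)h'(u^{-1}xu)=h'(xu)=h'(x)+\psi_i(x)h'(u-1).$$
The last term lies in the image of $\partial$. So the $\QQ_{k,i}$ glue to a sheaf $\QQ_k$ of right $M_k$-modules, and $\QQ_1=\Theta$.

The linear terms of the $\psi_i(\xi_a)$ generate $\OO_S\ot V^*$. Therefore the kernel of $\partial$ on $M_k$ is $\OO_S\ot I_{k-1}$. The snake lemma now gives exact sequences
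\begin{equation}\label{Q-eq}
0\to\OO_S\ot I_{k-1}\to\Theta\ot I_k\to\QQ_{k+1}\to\QQ_k\to0 .
\end{equation}

\medskip\noindent
{\bf Step 3}. For $k=2$ the term $\psi_i(x)h'(u-1)$ vanishes, because $u-1\in\JJ_i^2$. So the sheaves $\HH_{2,i}$ themselves glue.

A section of the resulting sheaf is a pair of $\OO_S$-linear maps $h_0:\JJ/\JJ^2\to\OO_S$ and $h_1:\JJ/\JJ^3\to\OO_S\ot V^*$, such that for each $v\in V$ the restriction of $\langle h_1,v\rangle$ to $\JJ^2/\JJ^3$ is $v\ot h_0$. Comparing with \eqref{alpha-eq}, we see that this sheaf is $\HH$. The kernel of $\HH\to\QQ_2$ is $\OO_S$, so $\Psi(\HH)=\Psi(\QQ_2)$.

\medskip\noindent
{\bf Step 4}. By our assumptions on $\BB$, the sequences \eqref{Q-eq} yield exact sequences
$$0\to\Psi(\Theta)\ot I_k\to\Psi(\QQ_{k+1})\to\Psi(\QQ_k)\to0,$$
in which the first map is given by multiplication. Lift a basis of $\Psi(\Theta)$ to $\varprojlim\Psi(\QQ_k)$. By induction it is a basis of each $\Psi(\QQ_k)$ over $\La_V/\mg^k$. Hence the inverse limit is the required bimodule.
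\end{proof}

\section{From families of modules to projective bundles}\label{red-sec}

In this section we fix a finitely presented ring $R$.

\subsection{Points and lines}\label{staudt-sec}

Write each defining relation of $R$ as an equality of two sums of monomials in the generators. Let $\Phi\subset R$ be a finite set containing $0$, $1$, the generators, and all partial products and partial sums in these relations.

For an $R$-module $P$ we consider the following subgroups of $P^3=\{(z_0,z_1,z_2)\}$, where $a,b,c,c'\in\Phi$. The {\it points} are
$$p(a,b)=\{(z,az,bz)\},\quad p_\infty(c)=\{(0,z,cz)\},\quad p_\infty=\{(0,0,z)\}.$$
The {\it lines} are
$$l(c,c')=\{z_2=cz_1+c'z_0\},\quad l(a)=\{z_1=az_0\},\quad l_\infty=\{z_0=0\}.$$
We call the following pairs {\it incident}:
\begin{itemize}
\item $p(a,b)\subset l(c,c')$, when $b=ca+c'$;
\item $p(a,b)\subset l(a)$ and $p_\infty\subset l(a)$;
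\item $p_\infty(c)\subset l(c,c')$, $p_\infty(c)\subset l_\infty$ and $p_\infty\subset l_\infty$.
\end{itemize}
Label the points by $i$ and the lines by $j$, and let $N$ be the total number of labels. The point $i$ is the image of a split injection $\iota_i:P\to P^3$, and the line $j$ is the kernel of a split surjection $\rho_j:P^3\to P$. Both are given by matrices over $R$.

Let $(e_\nu)$ be the basis of $\F_3^N$ indexed by all labels. Set
$$\Sigma=\{0\}\cup\{-e_i\}\cup\{e_j\}\cup\{e_j-e_i\mid(i,j)\text{ not incident}\}\subset\F_3^N .$$
Let $B$ be the algebra whose modules are the $\F_3^N$-graded vector spaces $M=\bigoplus_{\sigma\in\Sigma}M_\sigma$ with commuting operators $\theta_\nu$ of degree $e_\nu$. Each coordinate takes only two values on $\Sigma$. So $\theta_\nu^2=0$, and $B$ is finite-dimensional.

For a $\C$-linear $R$-module $P$ we define a $B$-module $M(P)$. Put $P^3$ in degree $0$, and $P$ in all other degrees in $\Sigma$. Put $\iota_i$ on the arrow $-e_i\to0$, and $\rho_j$ on the arrow $0\to e_j$. For a non-incident pair, put the identity on $-e_i\to e_j-e_i$, and $\rho_j\iota_i$ on $e_j-e_i\to e_j$. The operators commute, since $\rho_j\iota_i=0$ for incident pairs. This construction applies equally to vector bundles with an $R$-action, on varieties and on thickenings.

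\begin{lem}\label{staudt-lem}
Let $P_1$ be an $(R,\La_V/\mg^2)$-bimodule, free of finite rank over $\La_V/\mg^2$. If $M(P_1)$ lifts to a $(B,\La_V)$-bimodule free over $\La_V$, then $P_1$ lifts to an $(R,\La_V)$-bimodule free over $\La_V$.
\end{lem}

\begin{proof}
Let $\hat M$ be the lift. The images of the lifted $\iota_i$ and the kernels of the lifted $\rho_j$ are direct summands of $\hat M_0$, which we denote by hats. They satisfy all the incidences, since the commutation relations in $B$ give $\rho_j\iota_i=0$ for incident pairs.

By Nakayama's lemma, $\hat M_0=\hat p(0,0)\oplus\hat p_\infty(0)\oplus\hat p_\infty$, and $\hat p(1,1)$ projects isomorphically to each summand. This identifies $\hat M_0$ with $\hat P^3$, where $\hat P$ is free and $\hat p(1,1)$ is the diagonal. Modulo $\mg^2$ this is the given identification with $P_1^3$.

Each lifted point or line is a graph over the same summands as the original one. The line $\hat l_\infty$ contains the last two summands, so it equals $l_\infty$. Using also $p_\infty\subset\hat l(a)$ and $\hat p_\infty(c)\subset l_\infty$, we see that each lifted point or line has the same form as the original, with endomorphisms of $\hat P$ as parameters.

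Define $\hat a$ by $\hat l(a)=l(\hat a)$. Then $\hat0=0$, $\hat1=1$, and the first parameter of $\hat p(a,b)$ is $\hat a$. The incidences now give, in turn:
\begin{itemize}
\item $\hat l(1,0)=l(1,0)$, since it contains $p(0,0)$ and $p(1,1)$. Hence $\hat p(b,b)=p(\hat b,\hat b)$.
\item $\hat l(0,b)=l(0,\hat b)$, since it contains $p_\infty(0)$ and $p(\hat b,\hat b)$. Hence $\hat p(a,b)=p(\hat a,\hat b)$.
\item $\hat l(c,0)=l(\hat c,0)$, since it contains $p(0,0)$ and $p(1,\hat c)$. Hence $\hat p_\infty(c)=p_\infty(\hat c)$.
\item $\hat l(c,c')=l(\hat c,\hat c')$, since it contains $p_\infty(\hat c)$ and $p(0,\hat c')$.
\end{itemize}
So $b=ca+c'$ implies $\hat b=\hat c\hat a+\hat c'$. By the choice of $\Phi$, the lifted generators satisfy the relations of $R$.
\end{proof}

\subsection{A rigid variety carrying the $B$-modules}

\begin{prop}\label{S-prop}
There exist a smooth projective variety $S$ and a locally free right $\OO_S\ot B$-module $\BB$ of rank one, both defined over $\overline\Q$, with the following properties.
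\begin{enumerate}
\item[(a)] $S$ has a torsion-free connection, and $\BB$ has a flat $B$-linear connection.
\item[(b)] $H^1(\OO_S)=H^2(\OO_S)=H^0(T_S)=H^1(T_S)=0$.
\item[(c)] $\Ext^*(\BB,\OO_S)=\Ext^*(\BB,T_S)=0$.
\item[(d)] Let $M$ be a finite-dimensional $B$-module, and set $E_M=\BB\ot_BM$. Then $M\to\Hom(\BB,E_M)$ is an isomorphism, $\Ext^1(\BB,E_M)=0$, and $H^*(E_M)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Enlarge $\F_3^N$ by three basis vectors $\chi_0,\chi_1,\chi_2$, and let $G$ be the dual of the resulting space. Let $\zeta$ be a primitive cube root of unity, and identify a linear form $\chi$ on $G$ with the character $\zeta^\chi$.

On the elliptic curve $\C/\Z[\zeta]$ choose a point $\epsilon\ne0$ with $\zeta\epsilon=\epsilon$; it has order $3$. For linear forms $\chi,\psi$, let $C(\chi,\psi)$ be this curve with the $G$-action $g(z)=\zeta^{\chi(g)}z+\psi(g)\epsilon$. Set
$$A=\prod_\nu C(e_\nu,0)\times\prod_{\chi,\psi}C(\chi,\psi),$$
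where $\chi\in\{\chi_1,\chi_2,\chi_1+\chi_2,\chi_1-\chi_2\}$ and $\psi$ runs over a basis of the linear forms. Every $g\ne0$ is killed by one of these four $\chi$, so it acts on some factor by a nontrivial translation. Hence $G$ acts freely, and we set $S=A/G$. The flat torsion-free connection of $A$ descends to $S$.

On $C(\chi,\psi)$, both $\partial/\partial z$ and $d\bar z$ have weight $\chi$. The weights occurring for $A$ are nonzero, and no two of them add up to zero. This proves (b).

For a $B$-module $M$, let $G$ act on $M_\sigma$ with weight $\chi_0-\sigma$. The connection $d+\sum_\nu\theta_\nu\,d\bar z_\nu$ on the trivial $C^\infty$-bundle $A\times M$ is flat and $G$-invariant. By GAGA it defines an algebraic flat bundle $E_M$ on $S$. Set $\BB=E_B$. Then $\BB$ is locally free of rank one over $\OO_S\ot B$, and $E_M=\BB\ot_BM$.

The cohomology of these bundles is computed by $G$-invariant $(0,q)$-forms with constant coefficients. Indeed, a composition series reduces this assertion to the case of the trivial bundle on $A$. All weights of $M$ involve $\chi_0$, while those of the forms and of $T_A$ do not. This proves (c) and $H^*(E_M)=0$.

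In the complex computing $\Ext^*(E_M,E_{M'})$, a $0$-cocycle is a homomorphism of $B$-modules. A $1$-cochain is a collection of maps $\varphi_\nu:M\to M'$ of degree $e_\nu$; the remaining factors of $A$ do not contribute, because their weights lie outside $\F_3^N$. The cocycle condition says that the operators
$\left(\begin{smallmatrix}\theta'_\nu&\varphi_\nu\\0&\theta_\nu\end{smallmatrix}\right)$
commute. Thus $\Ext^q(E_M,E_{M'})=\Ext^q_B(M,M')$ for $q=0,1$. Taking the first module to be $B$ gives the rest of (d).

Finally, $S$ is defined over $\overline\Q$, and $\BB$ with its connection is defined over a finitely generated $\overline\Q$-algebra. It suffices to check (d) on the finitely many simple modules. So (c) and (d) are open conditions, and we can specialize $\BB$ to $\overline\Q$.
\end{proof}

\subsection{Skew-symmetric classes on projective bundles}\label{skew-sec}

Let $Y$ be a smooth projective variety, and let $E$ be a vector bundle of rank $\ge2$ on $S\times Y$. Set $X=\PP(E\oplus\OO)$. The summand $\OO$ defines a section $S\times Y\subset X$, and $T_X|_{S\times Y}=T_{S\times Y}\oplus E$.

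Fix $y\in Y$, set $V=T_yY$, and identify $S$ with $S\times\{y\}\subset X$. Then
\begin{equation}\label{split-eq}
T_X|_S=T_S\oplus(V\ot\OO_S)\oplus E_y .
\end{equation}
Let $\kappa:V\to\Ext^1_S(E_y,E_y)$ be the Kodaira-Spencer map of $E$. For $\beta\in\Ext^1(T_X\ot T_X,T_X)$ and $v\in V$, let $\beta_v\in\Ext^1_S(E_y,E_y)$ be the corresponding component of $\beta(v\ot\cdot)|_S$. By functoriality of the Atiyah class,
\begin{equation}\label{KS-eq}
\operatorname{at}(T_X)_v=\pm\kappa(v).
\end{equation}

\begin{lem}\label{skew-lem}
If $\beta\in\Ext^1(\bigwedge^2T_X,T_X)$, then $\beta_v\in\kappa(V)$ for every $v\in V$.
\end{lem}

\begin{proof}
Set $\EE=E_y\oplus\OO_S$, and let $\pi:Z=\PP(\EE)\to S$ be the fiber of $X$ over $y$. On $Z$ we have exact sequences
$$0\to T_\pi\to T_X|_Z\to\pi^*(T_S\oplus V\ot\OO_S)\to0,$$
$$0\to\OO_Z\to\pi^*\EE(1)\xrightarrow{\ \varepsilon\ }T_\pi\to0 .$$

\noindent
{\bf Step 1}. We have $R\pi_*\Om^2_\pi=\OO_S[-2]$ and $R\pi_*\Om^2_\pi(1)=0$. Hence $R\pi_*(\Om_\pi^2\ot T_\pi)=\OO_S[-1]$, and
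$$\textstyle\Ext^1(\bigwedge^2T_\pi,T_X|_Z)=\Ext^1(\bigwedge^2T_\pi,T_\pi)=\C .$$
Let $h\in H^1(\Om^1_X)$ be the Chern class of $\OO(1)$, and define $\beta^0(a\wedge b)=h(a)b-h(b)a$. The restriction of $\beta^0$ to $\bigwedge^2T_\pi$ is nonzero, since on a fiber of $\pi$ its trace is $\pm(\rk E-1)h$. Also $\beta^0_v=0$, because $h(v)\in H^1(\OO_S)=0$. Subtracting a multiple of $\beta^0$, we may assume that $\beta$ vanishes on $\bigwedge^2T_\pi$.

\medskip\noindent
{\bf Step 2}. Let $v\ne0$, and let $T_v\subset T_X|_Z$ be the preimage of $\OO_Z\cdot v$. There is an exact sequence
$$\textstyle0\to\bigwedge^2T_\pi\to\bigwedge^2T_v\to T_\pi\to0,$$
which is split along $S$ by $e\mapsto v\wedge e$. So the restriction of $\beta$ to $\bigwedge^2T_v$ comes from some $\beta'\in\Ext^1(T_\pi,T_X|_Z)$, and $\beta_v$ is the $E_y$-component of $\beta'|_S$.

\medskip\noindent
{\bf Step 3}. Since $R\pi_*\OO(-1)=0$, the map $\varepsilon$ induces $\EE\simeq R\pi_*(T_X|_Z(-1))$. Therefore $\beta'\circ\varepsilon=\varepsilon\circ\pi^*\gamma$ for some $\gamma\in\Ext^1_S(\EE,\EE)$. The composition of this class with $\OO_Z\to\pi^*\EE(1)$ is zero. This means that $\gamma$ is killed by
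$$H^1(S,\mathcal End\,\EE)\to H^1(S,\mathcal End\,\EE/\OO_S)=H^1(Z,T_\pi)\to H^1(Z,T_X|_Z).$$
The first map is injective, since $H^1(\OO_S)=0$. The kernel of the second is the image of $H^0(T_S\oplus V\ot\OO_S)=V$ under the connecting map. Up to sign, this connecting map is induced by the Kodaira-Spencer map of $E\oplus\OO$. So $\gamma=\kappa(v')\oplus0$ for some $v'\in V$. Along $S$ the map $\varepsilon$ is the projection $\EE\to E_y$, whence $\beta_v=\kappa(v')$.
\end{proof}

\subsection{The reduction theorem}

For a vector bundle $P\ne0$ with an $R$-action on a variety $Y$, we set
$$E=p_S^*\BB\ot_{\OO\ot B}p_Y^*M(P),\qquad X(P)=\PP(E\oplus\OO)\to S\times Y .$$
Here $E$ is a vector bundle of rank $\ge2$, and the construction commutes with base change in $Y$.

\begin{thm}\label{reduction-thm}
Let $Y$ be smooth and projective.

\noindent
{\rm (i)} Let $\OO_Y^{NC}$ be an NC-smooth thickening of $Y$. If $P$ extends, with its $R$-action, to a vector bundle over $\OO^{NC}_Y$, then $X(P)$ has an NC-smooth thickening. If it extends to $\OO^{NC}_Y/\II_{d+2}$, then $X(P)$ has a $d$-smooth thickening.

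\noindent
{\rm (ii)} If $X(P)$ has an NC-smooth algebroid thickening, then for every $y\in Y$ the space $T_yY$ is a sum of two NC-unobstructed subspaces.
\end{thm}

\begin{proof}
(i) The variety $S$ has an NC-smooth thickening, by Proposition \ref{S-prop}(a). Form its product with the thickening of $Y$. Let $\wt P$ be the extension of $P$, and let $\wt M$ be the pull-back of $M(\wt P)$ to the product. Consider
$$p_S^*\BB\ot_{\OO\ot B}(\wt M\ot\TT),$$
with $\TT$ truncated in the second case. This is a locally free $\TT$-module, since $\BB$ is locally free over $\OO_S\ot B$. It has a flat connection, since both factors have flat $B$-linear connections. By Lemma \ref{jet-lem} it defines an extension of $E$. Now apply Lemma \ref{proj-lem}.

(ii) We use the notation of Sec.\ \ref{skew-sec}, and may assume that $V\ne0$. Let $\alpha$ be the class from Sec.\ \ref{atiyah-sec}. By \eqref{sum-eq} and \eqref{KS-eq} we have $\alpha_v+\alpha_v^{op}=\pm\kappa(v)$. By Lemma \ref{skew-lem} we have $\alpha_v-\alpha_v^{op}\in\kappa(V)$. Thus $\alpha_v$ and $\alpha^{op}_v$ both lie in $\kappa(V)$. It follows that the subspaces
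$$V'=\kappa^{-1}\{\alpha_v\mid v\in V\},\qquad V''=\kappa^{-1}\{\alpha^{op}_v\mid v\in V\},$$
which both contain $\ker\kappa$, span $V$. By symmetry, it suffices to show that $V'$ is NC-unobstructed.

By \eqref{split-eq} and Proposition \ref{S-prop}, the hypotheses of Proposition \ref{def-prop} hold. So $\Psi(\HH)$ lifts to $\La_V$. The first two summands in \eqref{split-eq} are killed by $\Ext^*(\BB,-)$. Hence $\Psi(\HH)=\Psi(\HH')$, where $\HH'$ is the first order deformation of $E_y$ with classes $\alpha_v$.

Choose a linear map $\mu:V'\to V$ with $\alpha_{\mu(v')}=\kappa(v')$, and extend scalars along the induced homomorphism $\La_V\to\La_{V'}$. This turns $\HH'$ into the deformation with classes $\kappa(v')$, which is $\BB\ot_BM(P_{V'})$. By Proposition \ref{S-prop}(d), it turns $\Psi(\HH')$ into $M(P_{V'})$. So $M(P_{V'})$ lifts to $\La_{V'}$, and Lemma \ref{staudt-lem} finishes the proof.
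\end{proof}

\section{From Diophantine equations to families of modules}\label{dio-sec}

\subsection{Linear equations in noncommutative power series}

Let $f_1,\dots,f_s$ be as in Theorem A. Write $f_j=\sum_{|\mu|\le h}f_{j\mu}(t)k^\mu$, where $\mu\in\N^r$. Set $\ell=r+2$ and $\DD=\C\ldb a_1,\dots,a_\ell\rdb$. We write $b=a_\ell$, and let the index $l$ run over $1,\dots,r+1$.

We consider the following finite system of equations in unknowns $g$ and $v_{j\mu}$, where $|\mu|\le h$, and in some auxiliary unknowns. The first two equations are
\begin{equation}\label{sys1-eq}
g=\sum_la_l+\sum_la_lg,\qquad\sum_{j,\mu}f_{j\mu}(t)v_{j\mu}=g .
\end{equation}
For each triple $(j,\mu,i)$ with $|\mu|<h$ and $1\le i\le r$, we add new unknowns $z_l,z'_l$ and the equations
\begin{equation}\label{sys2-eq}
v_{j\mu}b-bv_{j\mu}=\sum_l[a_l,z_l],\qquad v_{j,\mu+e_i}b-a_iz_i=\sum_l[a_l,z'_l].
\end{equation}
Here $e_i$ is the $i$th basis vector of $\N^r$. By a {\it solution} we mean one in which all unknowns have zero constant term.

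\begin{lem}\label{linear-lem}
The system \eqref{sys1-eq}, \eqref{sys2-eq} has a solution in $\DD$ if and only if condition {\rm (c)} of Theorem A holds. If the $f_j(t,k)$ have no common zero with $|k|\le d$, then the system has a solution modulo words of length $>d$.
\end{lem}

\begin{proof}
Let $\DD_n\subset\DD$ be the part of degree $n$ in $b$. Define $c:\DD_1\to\DD_0$ on words by $c(w''bw')=w'w''$. The sequence
$$0\to\bigoplus_l\DD_1\xrightarrow{(z_l)\mapsto\sum[a_l,z_l]}\DD_1\xrightarrow{\ c\ }\DD_0\to0$$
is exact. Indeed, it is a product over the words $w$ in the $a_l$. The factor for $w$ is the augmented chain complex of a path, whose vertices are the factorizations $w=w'w''$ and whose edges are the factorizations $w=w'a_lw''$.

For a word $w$ we have $wb-bw=\sum[a_l,z_l]$ with
$$z_l=\sum_{w=w'a_lw''}w''bw'.$$
Then $c(a_iz_i)=\partial_iw$, where the Euler operator $\partial_i$ multiplies a word by its degree in $a_i$. By exactness, for $v_{j\mu},v_{j,\mu+e_i}\in\DD_0$ the equations \eqref{sys2-eq} have a solution with $z_l,z_l'\in\DD_1$ if and only if $v_{j,\mu+e_i}=\partial_iv_{j\mu}$.

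Given any solution of the system, we may replace $g$ and the $v_{j\mu}$ by their components in $\DD_0$, and the $z_l,z_l'$ by their components in $\DD_1$. So the system is solvable exactly when
$$\sum_jf_j(t,\partial_1,\dots,\partial_r)v_{j0}=\sum_{w\ne1}w$$
is solvable in $\DD_0$. The operators $\partial_i$ are diagonal in the basis of words. Thanks to the extra letter $a_{r+1}$, every $k\in\N^r$ occurs as their joint eigenvalue on a nonempty word. On words of length $\le d$ only eigenvalues with $|k|\le d$ occur. Both assertions follow.
\end{proof}

The next lemma shows that a larger free algebra gives no advantage.

\begin{lem}\label{retract-lem}
Let $\La=\C\ldb x_1,\dots,x_{2\ell}\rdb$, and let $a_1,\dots,a_\ell\in\La$ satisfy
$$a_j\equiv c_j[x_{2j-1},x_{2j}]\bmod\mg^3,\qquad c_j\in\C^*.$$

\noindent
{\rm (i)} The induced homomorphism $\DD\to\La$ is injective. It has a retraction which is a map of $\DD$-bimodules and preserves constant terms.

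\noindent
{\rm (ii)} An element of $\La$ commuting with $a_1$ and $a_2$ is a scalar.
\end{lem}

\begin{proof}
Order words by length and then lexicographically. Call the smallest word occurring in a series its leading word. Leading words are multiplicative, and the leading word of $a_j$ is $y_j=x_{2j-1}x_{2j}$.

(i) Occurrences of the $y_j$ in a word $w$ cannot overlap. Let $\hat w\in\La$ be obtained by replacing each of them by $a_j$. The leading word of $\hat w$ is $w$, so the elements $\hat w$ form a topological basis of $\La$. We have $a_j\hat w=\widehat{y_jw}$ and $\hat wa_j=\widehat{wy_j}$. Moreover, $y_jw$ is a word in the $y$'s if and only if $w$ is, and the same holds for $wy_j$. So the projection onto the closed span of those $\hat w$ for which $w$ is a word in the $y$'s is the required retraction.

(ii) Subtract the constant term. If the result is nonzero, its leading word commutes with $x_1x_2$ and with $x_3x_4$. Then it begins with both $x_1$ and $x_3$, which is impossible.
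\end{proof}

\subsection{Global functions with a prescribed leading term}\label{gadget-sec}

Fix a smooth projective curve $C$ of genus $\ge3$, a point $o\in C$ and a local parameter $x$ at $o$. These and the data below are chosen over $\overline\Q$.

Since $H^1(C,\OO(2o))\ne0$, there is a nonsplit extension
$$0\to\OO(o)\to F\to\OO(-o)\to0.$$
The bundle $F$ is indecomposable of degree $0$. By Weil's theorem it has a connection \cite{Atiyah}, which is flat because $C$ is a curve. The canonical section of $\OO(o)$ gives a section $w$ of $F$ with a simple zero at $o$.

Choose a line bundle $L$ of large degree (at least $2$), a section $p$ of $L$ with $p(o)\ne0$, and a map $q:F\to L$ such that $qw$ has a simple zero at $o$. Let $s:L'=L(-o)\to L$ be the inclusion.

On $C\times C$ we denote pull-backs of bundles by the subscripts $1$ and $2$. Pulling back $w,q,p,s$ from the second factor, and their transposes from the first, we get maps
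\begin{gather*}
w_2:\OO\to F_2,\quad q_2:F_2\to L_2,\quad p_2:\OO\to L_2,\quad s_2:L'_2\to L_2,\\
w_1:F_1^\vee\to\OO,\quad q_1:L_1^\vee\to F_1^\vee,\quad p_1:L_1^\vee\to\OO,\quad s_1:L_1^\vee\to L_1'^{\,\vee}.
\end{gather*}
We also set
$$w_2'=1\ot w_2:F_1^\vee\to F_1^\vee\ot F_2,\qquad w_1'=w_1\ot1:F_1^\vee\ot F_2\to F_2 .$$
Let $Q$ be the quiver formed by these ten arrows and three further arrows
$$a:\OO\to\OO,\qquad u:L_1^\vee\to L'_2,\qquad u':L_1'^{\,\vee}\to L_2 .$$
We impose the relation
\begin{equation}\label{gadget-eq}
q_2(w_2w_1-w_1'w_2')q_1=p_2\,a\,p_1+s_2u+u's_1 .
\end{equation}
Setting $a=u=u'=0$ gives a representation $P_Q$ of $Q$ in vector bundles on $C\times C$ that satisfies \eqref{gadget-eq}.

\begin{lem}\label{gadget-lem}
{\rm (i)} The representation $P_Q$ extends to a representation satisfying \eqref{gadget-eq} on the product thickening of $C\times C$, with $\OO$ extended by $\OO^{NC}$.

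\noindent
{\rm (ii)} Let $\La$ be a noncommutative power series algebra whose variables include $x_1$ and $x_2$. Consider a representation of $Q$ by matrices over $\La$ that satisfies \eqref{gadget-eq} and agrees modulo $\mg^2$ with the Taylor expansion of $P_Q$ at $(o,o)$. Then $a\equiv c[x_1,x_2]\bmod\mg^3$ with $c\ne0$.
\end{lem}

\begin{proof}
(ii) Use local frames pulled back from $C$. Write $w\equiv xe\bmod x^2$, so that $q(e)\ne0$ at $o$. Each of $w_1,w_2,w_1',w_2'$ has zero constant term. Hence, modulo $\mg^3$, the left-hand side of \eqref{gadget-eq} is $q(e)^2(x_2x_1-x_1x_2)$. On the right-hand side we have $a,u,u'\in\mg^2$ and $s_1,s_2\in\mg$. So modulo $\mg^3$ it equals $p(o)^2a$.

(i) {\bf Step 1}. The first eight arrows extend by pull-back along the projections of the product thickening to $C$. On $C$, which is its own thickening, the twist $F\ot\OO^{NC}$ of Sec.\ \ref{jet-sec} is just $F$. So the pull-backs of $F^\vee$ and $F$ are $F_1^\vee\ot\OO^{NC}$ and $F_2\ot\OO^{NC}$.

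Twisting the extension of $w_1$ by $F_2$, and that of $w_2$ by $F_1^\vee$, we obtain extensions of $w_1'$ and $w_2'$. The left-hand side $\eta$ of \eqref{gadget-eq} is now defined, and it vanishes modulo $\II_2$.

\medskip\noindent
{\bf Step 2}. We claim that for $k\ge2$ the map $\Gamma(\II_k)\to\UU_k|_{(o,o)}$ is surjective. Choose $\omega\in H^0(C,\Om^1_C)$ with $\omega(o)\ne0$. On a curve, $D:\JJ\to\Om^1\ot\TT$ is an isomorphism. So there is a global section $\xi$ of $\JJ$ on $C$ with $D\xi=-\omega$, and its leading term is $\omega$.

Let $\xi_1,\xi_2\in\Gamma(C\times C,\JJ)$ be its pull-backs. The elements $D\xi_i=-\omega_i$ are central. Hence all iterated commutators of length $\ge2$ in $\xi_1,\xi_2$ are killed by $D$. By Lemma \ref{jet-lem}, their products of total degree $k$ are global sections of $\II_k$. The leading terms of these products span the fiber of $\UU_k$, since $\omega_1,\omega_2$ is a basis of the cotangent space at $(o,o)$.

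\medskip\noindent
{\bf Step 3}. For $k\ge2$, the bundle $\UU_k$ is a direct sum of line bundles $K_C^i\boxtimes K_C^j$ with $i,j\ge1$. Since $\deg L'>0$, the K\"unneth formula gives
$$H^1((L\boxtimes L')\ot\UU_k)=H^1((L'\boxtimes L)\ot\UU_k)=0.$$
These bundles are the graded pieces of the sheaves of homomorphisms in which $u$ and $u'$ must lie. So every section of such a graded piece lifts to a global homomorphism.

Suppose that $\eta$ vanishes modulo $\II_k$, and let $\bar\eta\in H^0((L\boxtimes L)\ot\UU_k)$ be its leading term. By Step 2 there is $a_k\in\Gamma(\II_k)$ such that $\bar\eta-p_2\bar a_kp_1$ vanishes at $(o,o)$. By the K\"unneth formula, this difference is the sum of a section vanishing on $C\times o$ and a section vanishing on $o\times C$. That is, it equals $s_2\bar u_k+\bar u'_ks_1$ for some $\bar u_k$ and $\bar u_k'$.

Lift these to $u_k$ and $u_k'$, and subtract $p_2a_kp_1+s_2u_k+u_k's_1$ from $\eta$. The result vanishes modulo $\II_{k+1}$, and we repeat. The sums $a=\sum a_k$, $u=\sum u_k$ and $u'=\sum u'_k$ converge, vanish modulo $\II_2$, and satisfy \eqref{gadget-eq}.
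\end{proof}

\subsection{Proof of the main results}\label{proof-sec}

\begin{proof}[Proof of Theorem A]
{\bf Step 1}. Construction of the family.

Glue $\ell$ copies of $Q$ along the vertex $\OO$, and call the loop in the $j$th copy $a_j$. At the same vertex, add loops $\tau_1,\dots,\tau_m$ and one loop for each unknown of the system \eqref{sys1-eq}, \eqref{sys2-eq}. Let $R_0$ be the quotient of the path ring over $\Z$ of this quiver by the following relations:
\begin{itemize}
\item the relation \eqref{gadget-eq} in each copy of $Q$;
\item the equations \eqref{sys1-eq} and \eqref{sys2-eq}, with $t$ replaced by $\tau$ (monomials in $\tau$ being written in a fixed order);
\item $[\tau_i,a_1]=[\tau_i,a_2]=0$ for all $i$.
\end{itemize}
For $t\in\C^m$ we define a vector bundle $P_{0,t}$ with an $R_0$-action on $C^{2\ell}$. The $j$th copy of $Q$ acts by the pull-back of $P_Q$ from the factors $2j-1$ and $2j$. The loop $\tau_i$ acts by $t_i$, and the unknowns act by zero. All relations are satisfied.

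Set $Y=C^{4\ell-1}$. Let $I$ run over the subsets of $2\ell$ factors, with projections $p_I:Y\to C^{2\ell}$. Set
$$R=\prod_IR_0,\qquad P_t=\bigoplus_Ip_I^*P_{0,t},\qquad X_t=X(P_t).$$
The ring $R$ is finitely presented and does not depend on $t$. The bundles $P_t$ form a vector bundle with an $R$-action on $Y\times\A^m$, defined over $\overline\Q$. So the $X_t$ are the fibers of a projective bundle over $S\times Y\times\A^m$, defined over a number field.

\medskip\noindent
{\bf Step 2}. The implication (c)$\Rightarrow$(a), and the last assertion.

By Lemma \ref{gadget-lem}(i), each copy of $P_Q$ extends to the product thickening of $C^{2\ell}$. In particular, we obtain global sections $a_1,\dots,a_\ell$ of $\II_2$. They define a homomorphism $\DD\to\Gamma(\OO^{NC})$, which sends words of length $n$ into $\II_{2n}$.

If (c) holds, take the solution given by Lemma \ref{linear-lem}. Let the unknowns act by its image, and let $\tau_i$ act by $t_i$. The unknowns have zero abelianization, so this extends $P_{0,t}$. Pulling back, we extend $P_t$ to the product thickening of $Y$. By Theorem \ref{reduction-thm}(i), $X_t$ has an NC-smooth thickening.

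If there is merely no solution with $|k|\le d$, the same construction satisfies the relations modulo $\II_{2d+2}\subset\II_{d+2}$. Theorem \ref{reduction-thm}(i) then gives a $d$-smooth thickening.

\medskip\noindent
{\bf Step 3}. The implication (a)$\Rightarrow$(b) is clear, so it remains to prove (b)$\Rightarrow$(c).

Apply Theorem \ref{reduction-thm}(ii) at $y=(o,\dots,o)$. Since $\dim Y=4\ell-1$, there is an NC-unobstructed subspace of dimension $\ge2\ell$. Subspaces of an NC-unobstructed subspace are NC-unobstructed. So we can find an NC-unobstructed subspace $V$ and a subset $I$ such that $dp_I$ maps $V$ isomorphically onto the tangent space of $C^{2\ell}$. Then $\La_V=\C\ldb x_1,\dots,x_{2\ell}\rdb$.

Apply the idempotent of the factor $I$ of $R$ to the lift of $(P_t)_V$, and then the idempotents of the vertices. Direct summands of finite free $\La_V$-modules are free. Choosing bases, we get a representation of the quiver of $R_0$ by matrices over $\La_V$. It satisfies the relations, and it agrees with the Taylor expansion of $P_{0,t}$ modulo $\mg^2$. The vertex $\OO$ has rank one, so its loops are elements of $\La_V$.

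By Lemma \ref{gadget-lem}(ii), $a_j\equiv c_j[x_{2j-1},x_{2j}]\bmod\mg^3$ with $c_j\ne0$. By Lemma \ref{retract-lem}(ii), each $\tau_i$ is a scalar, so $\tau_i=t_i$. Thus the system \eqref{sys1-eq}, \eqref{sys2-eq} has a solution in $\La_V$. This system is linear with coefficients in $\DD$. Applying the retraction of Lemma \ref{retract-lem}(i), we get a solution in $\DD$. Lemma \ref{linear-lem} now gives (c).
\end{proof}

\begin{proof}[Proof of Corollary B]
(i) By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Davis}, there is a polynomial $g$ with integer coefficients such that
$$W=\{k_1\in\N\mid g(k_1,\dots,k_r)=0\text{ for some }k_2,\dots,k_r\in\N\}.$$
Apply Theorem A to $f_1=t-k_1$ and $f_2=g$.

(ii) Take $W$ to be non-recursive, and fix a projective embedding of the family over a number field. Equations for $X_n$ are obtained by substituting $t=n$. So an algorithm for either problem would decide membership in $W$.

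(iii) Apply Theorem A to the single polynomial $t-k_1$, and take the fiber $X_{d+1}$.
\end{proof}

\end{document}
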